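\documentclass[aps,pre,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A closed geometric flow for the AC-assisted collapse of magnetic domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A zero-bias AC field lets a magnetic bubble collapse under its own surface tension. This effect is currently described by one approximate relation between area and perimeter. We average the underlying homogeneous creep equation at a finite wall excursion $\ell$ and obtain a closed flow: under square pulses, a wall of curvature $k$ recedes in each cycle by a distance proportional to $\ln(1+\ell k)$. We prove that, for weak surface tension, this flow describes the motion until the domain disappears. The proof covers general waveforms, nonconvex walls that do not touch themselves during the first cycle, and star-shaped domains of any roughness. The flow gives the compensation field, the exact area decay rate and a shape-independent logarithmic term in the lifetime.
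\end{abstract}

\maketitle

Domain walls (DWs) in ultra-thin ferromagnets move at low fields by thermal activation over the barriers created by quenched disorder. Their mean velocity follows the creep law $V(H)\propto\exp[-(T_d/T)(H_d/H)^{1/4}]$ in many materials~\cite{Lemerle,Chauve,Jeudy}. This law has no linear part, so surface tension alone moves a micrometer-sized bubble too slowly to be seen.

An AC field changes the situation. Bubbles shrink under pulses of alternating sign and equal strength~\cite{Dom19,Caballero}. Domenichini \textit{et al.}~\cite{Dom21} traced the effect to curvature and derived two predictions. A bubble of radius $R$ keeps its size if the pulse amplitudes differ by $\Delta H^*=2C/R$, where $C=\sigma/2M_s$ is set by the surface tension and the saturation magnetization. Under symmetric pulses of amplitude $H$ and duration $\tau_1$, the area $A$ and perimeter $P$ change with the cycle number $N$ as
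\begin{equation}
\frac{d}{dN}\Big(A+\frac{\ell}{2}P\Big)\approx-2\pi\varepsilon,
\qquad \ell=V(H)\tau_1,\quad \varepsilon=2CV'(H)\tau_1 .
\label{old}
\end{equation}
The most complete treatment so far, by Domenichini, Salazar and Kolton~\cite{DSK}, develops such area--perimeter relations for general velocity responses and tests them against simulations and experiments. Its description of AC-assisted collapse is also approximate. Savolainen and Alava~\cite{SA} treated sinusoidal creep at nearly constant radius and suggested numerical integration for large excursions. A relation such as Eq.~(\ref{old}) does not determine the shape of the domain, and its error over the many cycles of a collapse has not been controlled.

In this Letter we remove both limitations within the homogeneous model of Refs.~\cite{Dom21,DSK}. We first derive a closed equation for the cycle-to-cycle motion and prove that it holds until collapse. We then obtain (i) the compensation field at any excursion, (ii) the term missing from Eq.~(\ref{old}), which is of the same order in $C$, and (iii) the lifetime. Finally we treat rough initial walls. All proofs are in the Supplemental Material below.

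In the model, the wall of a domain $\Omega_t$ moves along its outward normal $\hat n$ with velocity
\begin{equation}
v=V(H_t-Ck).
\label{model}
\end{equation}
We take $k>0$ on convex parts, which is opposite to the sign used in Ref.~\cite{Dom21}. The response $V$ is odd and may be, for example, the creep law or a linear law. The field has period $\tau$, with a positive part followed by a negative part. A flat wall is displaced by $z(t)=\int_0^tV(H_{t'})\,dt'$. Zero bias means $z(\tau)=0$, and we call $\ell=\max z$ the \textit{stroke}. Section~I lists the precise assumptions. We define a weighted cycle average and a slow time $\xi$, which has the dimension of an area:
\begin{equation}
m=\int_0^\tau V'(H_t)\,dt,\qquad
\langle F\rangle=\frac1m\int_0^\tau V'(H_t)F(t)\,dt,\qquad
\varepsilon=Cm,\qquad \xi=\frac{\varepsilon t}{\tau}.
\end{equation}
Thus $\xi=\varepsilon N$ after $N$ cycles. We study $C\to0$ at fixed $V$ and $H_t$, so that the stroke stays finite.

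For $C=0$ the wall runs back and forth through the parallel curves ${\bf r}+z(t)\hat n$ of its initial contour $\Gamma$. These have curvature $k/(1+zk)$. We call a smooth simple loop $\Gamma$ \textit{regular} if $1+\ell k>0$ and its outward normal segments of length $\ell$ are disjoint. The swept region is then an embedded band. Convexity is not required. At first order in $C$, each segment of the wall acquires the extra velocity $-CV'(H_t)k/(1+zk)$. Summing over a cycle suggests that the contour $\Gamma_\xi$ seen between cycles has, in slow time, the normal velocity
\begin{equation}
U=-\Phi(k),\qquad \Phi(k)=\Big\langle\frac{k}{1+zk}\Big\rangle .
\label{flow}
\end{equation}
For square pulses $z$ is uniformly distributed on $[0,\ell]$, and
\begin{equation}
\Phi(k)=\frac1\ell\ln(1+\ell k).
\label{log}
\end{equation}
Pauses between the pulses do not matter for the creep law, because $V'(0)=0$. A sinusoidal field with a linear response gives instead $\Phi=k/\sqrt{1+\ell k}$. Absorbing a uniform forcing into parallel curves is a known device in stochastic curvature flow~\cite{DLN}. The logarithm of a Jacobian, as in Eq.~(\ref{log}), also governs the continuum limit of the Sinkhorn algorithm~\cite{Berman}.

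The flow could conceivably fail long before the collapse. A dent could sharpen to $k=-1/\ell$, where $\Phi$ diverges. A tip could become a cusp, or distant parts of the band could meet. The theorems of Gage, Hamilton and Grayson~\cite{GH,Grayson} and their extensions to powers of the curvature~\cite{Power} do not cover this singular speed. Our first result excludes all three events.

\begin{theorem}
Under Eq.~(\ref{flow}), every regular loop stays smooth and regular up to a finite time $\xi_*$, at which it shrinks to a point.
\end{theorem}

The second result controls the error accumulated over $O(1/C)$ cycles. Let $N_*$ be the number of cycles after which the domain of Eq.~(\ref{model}) has disappeared.

\begin{theorem}
Let the initial wall be regular and fix $\xi_1<\xi_*$. Uniformly for $\varepsilon t/\tau\le\xi_1$, the wall of Eq.~(\ref{model}) lies within $O(C)$ of the parallel curve at distance $z(t)$ from $\Gamma_{\varepsilon t/\tau}$. Moreover, $\varepsilon N_*\to\xi_*$ as $C\to0$.
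\end{theorem}

We now turn to the two predictions of Ref.~\cite{Dom21}. Lowering the amplitude of the negative square pulse by $\Delta H=O(C)$ changes Eq.~(\ref{flow}) to $U=\Delta H/2C-\Phi(k)$. The $O(C)$ estimate still holds while the loop remains regular (Sec.~III). Since $\Phi$ is strictly increasing, only circles are stationary. For a circle whose smallest radius during the cycle is $R$, the compensation field at first order in $C$ is
\begin{equation}
\Delta H^*=\frac{2C}{\ell}\ln\Big(1+\frac{\ell}{R}\Big).
\label{comp}
\end{equation}
This tends to $2C/R$ for $\ell\ll R$, but in general it depends on the pulses through $\ell$. The compensated bubble is unstable: linearization shows that an error in the radius grows as $\exp[\varepsilon N/(R(R+\ell))]$.

Next consider zero bias, and write $\bar z=\langle z\rangle$. Equation~(\ref{flow}) implies the identity
\begin{equation}
-\frac{d}{d\xi}(A+\bar zP)=2\pi+J,\qquad
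J=\oint\frac{k^3}{1+\bar zk}\Big\langle\frac{(z-\bar z)^2}{1+zk}\Big\rangle ds .
\label{area}
\end{equation}
For square pulses $\bar z=\ell/2$, so Eq.~(\ref{old}) amounts to setting $J=0$. In that case $A+\bar zP$ differs by a constant from the mean of the areas at the two turning points. By Theorem~2, the integrated identity holds for that mean in the original model, with error $O(C)$.

A fit to Eq.~(\ref{old}) therefore returns $C(1+J/2\pi)$ instead of $C$. For a circle the factor is $(R/\ell+1/2)\ln(1+\ell/R)$. It is only $1.04$ at $R=\ell$, but it diverges as $R\to0$. For $\ell|k|\ll1$ the leading term of $J$ is $(\ell^2/12)\oint k^3ds$, so wrinkles contribute however large the bubble is. A shallow dent whose radius approaches $\ell$ sends $J$ to $-\infty$, and the mean area then temporarily grows.

The correction has a universal effect on the lifetime. In the next two theorems $A$ and $P$ denote initial values.

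\begin{theorem}
Every regular loop satisfies $A\le2\pi\xi_*\le A+\ell P$. For any fixed smooth simple loop, as $\ell\to0$,
\begin{equation}
2\pi\xi_*=A+\bar zP-\pi\big\langle(z-\bar z)^2\big\rangle\ln\frac{A}{\ell^2}+O(\ell^2).
\label{life}
\end{equation}
\end{theorem}

The first two terms are those implied by Eq.~(\ref{old}). The coefficient of the logarithm does not depend on the shape, and equals $\pi\ell^2/12$ for square pulses.

Finally, real walls are rough and need not be regular. A rough wall develops corners during the stroke, and the first cycle fills its narrow dents. For a bounded set $E$, let $K(E)$ be the complement of the union of all open discs of radius $\ell$ that miss $E$. This operation is known as morphological closing. Part (a) below covers every wall that is single-valued in polar coordinates, as the walls of Ref.~\cite{Dom21} are at early times. Part (b) allows the domain to split or to enclose holes.

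\begin{theorem}
(a) Let $\Omega_0=\{r<\rho(\theta)\}$, with $\rho$ continuous and positive. For each $\lambda>1$ there is a domain $G$ with regular boundary, satisfying $G\subset K(\Omega_0)\subset\lambda G$, with the following property. Let $G_\xi$ be its evolution under Eq.~(\ref{flow}), empty after its lifetime $\xi_*(G)$. Then, for every $\xi>0$ and $N=\lfloor\xi/\varepsilon\rfloor$,
\begin{equation}
\limsup_{C\to0}\,{\rm area}(\Omega_{N\tau}\,\triangle\,G_\xi)\le2\pi(\lambda^2-1)\,\xi_*(G),
\label{rough}
\end{equation}
and all limit points of $\varepsilon N_*$ lie in $[\xi_*(G),\lambda^2\xi_*(G)]$. Consequently $\Omega_{N\tau}$ and $\varepsilon N_*$ converge as $C\to0$. Their limits are those of $G_\xi$ and $\xi_*(G)$ as $\lambda\to1$.

(b) Let $\Omega_0$ be any bounded simply connected domain. Let $A^+$ be the area of its closed $\ell$-neighborhood with all holes filled. Then all limit points of $2\pi\varepsilon N_*$ as $C\to0$ lie in $[A,\,A^+-\pi\ell^2]$.
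\end{theorem}

Here $\triangle$ is the symmetric difference, and sets converge in the sense of its area.

In summary, AC-assisted collapse at weak surface tension is a fully nonlinear curvature flow whose speed is fixed by the waveform. The flow determines the whole contour until it vanishes, and it reduces to the known laws at small stroke. Equations~(\ref{comp}) and~(\ref{area}) can be tested with the imaging protocol of Ref.~\cite{Dom21} by varying the pulse duration. We report no experiments or simulations. Disorder enters our results only through $V$, so they do not describe the disorder-induced roughening seen in Refs.~\cite{Dom19,Dom21}. They give the purely geometric deviations from Eq.~(\ref{old}), from which that effect can be separated.

\begin{center}\textbf{Supplemental Material}\end{center}

\section{Assumptions and weak solutions}

We assume that $V$ is $C^2$, odd and nondecreasing, with at most linear growth. We also assume $V'\ge c|V|$ on the range of the applied field, for some $c>0$. The creep law and the linear law satisfy these conditions. The field is piecewise continuous and $\tau$-periodic. It is nonnegative on an initial part of the period and nonpositive on the rest, with $z(\tau)=0$ and $\ell>0$. Since $V'(H_t)\ge c|\dot z|$,
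\begin{equation}
\langle F(z)\rangle\ge\frac{2c}{m}\int_0^\ell F(z)\,dz\qquad\text{for }F\ge0 .
\label{dens}
\end{equation}

To allow corners and changes of topology, we read Eq.~(\ref{model}) in the level-set sense,
\[
\partial_tu=|\nabla u|\,V\big(H_t+C\,\nabla\cdot(\nabla u/|\nabla u|)\big).
\]
The initial function $u_0$ is continuous, positive exactly on $\Omega_0$, negative outside $\overline{\Omega}_0$ and constant far away. Our statements hold for every choice of $\Omega_t$ between $\{u>0\}$ and $\{u\ge0\}$, and hence for classical solutions. We use three standard facts about such equations~\cite{CGG,Giga}, applied on each interval where the field is continuous.

(F1) There is a unique continuous viscosity solution. The sets $\{u>0\}$ and $\{u\ge0\}$ depend monotonically on their initial values.

(F2) A smooth domain whose outward velocity strictly exceeds the prescribed one keeps containing the set $\{u\ge0\}$ of a subsolution, if it does so initially. Likewise, the closure of a strictly slower smooth domain stays in the set $\{u>0\}$ of a supersolution.

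(F3) As $C\to0$, $u$ converges locally uniformly in $({\bf x},t)$ to the solution with $C=0$.

\section{The flow up to collapse}

We prove Theorem 1 and the bounds in Theorem 3. Since $\Phi'=\langle(1+zk)^{-2}\rangle>0$, the flow is strictly parabolic and has a smooth solution for a short time. Let $[0,\xi_*)$ be the maximal interval on which it is smooth and regular.

\textit{The two edges.} The band has edges $\Gamma$ and $\Gamma^+=\{{\bf r}+\ell\hat n\}$. In this section we orient the normal $\hat n$ of each edge into the band. We define its curvature by $\partial_s\hat n=k\hat t$ and $\partial_s\hat t=-k\hat n$, where $\hat t$ is the unit tangent. The curvature of $\Gamma^+$ is then $k^+=-k/(1+\ell k)$, and
\[
\frac{k^+}{1+(\ell-z)k^+}=-\frac{k}{1+zk}.
\]
So each edge moves with velocity $-w\hat n$, where $w=\Phi(k)$ is computed from its own curvature, with $z$ replaced by $\ell-z$ for $\Gamma^+$. On either edge,
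\begin{equation}
w\le k,\qquad kw\ge0,\qquad w^2\le k^2\Phi',\qquad \Phi(k)\to\infty\ \text{as }k\to\infty .
\label{props}
\end{equation}
The third property is the Cauchy--Schwarz inequality, and the fourth follows from Eq.~(\ref{dens}). Along normal trajectories,
\begin{equation}
\partial_\xi ds=-kw\,ds,\qquad \partial_\xi\hat n=w_s\hat t,\qquad
{\cal L}w=0,\quad\text{where } {\cal L}=\partial_\xi-\Phi'(k)(\partial_s^2+k^2).
\label{evol}
\end{equation}
In particular, no arc of an edge gets longer.

The area inside $\Gamma$ obeys $dA/d\xi\ge-\oint k\,ds=-2\pi$. The area inside $\Gamma^+$ is $A+\ell P+\pi\ell^2$, and its derivative is at most $\oint k^+ds=-2\pi$. Thus
\begin{equation}
\frac{dA}{d\xi}\ge-2\pi,\qquad \frac{d}{d\xi}(A+\ell P)\le-2\pi ,
\label{two}
\end{equation}
and $\xi_*$ is finite. The band stays bounded, because the point of $\Gamma^+$ farthest from the origin moves inward.

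Call the side of an edge that does not contain the band its \textit{free side}. Since the normal segments are disjoint, every point of $\Gamma^+$ is at distance exactly $\ell$ from $\Gamma$. Hence, for ${\bf r}$ on either edge, the open disc of radius $\ell$ centered at ${\bf r}+\ell\hat n$ misses that edge and its free side. Equivalently,
\begin{equation}
({\bf y}-{\bf r})\cdot\hat n\le\frac{|{\bf y}-{\bf r}|^2}{2\ell}
\quad\text{for all ${\bf y}$ on the edge or its free side.}
\label{disc}
\end{equation}

Let $D({\bf y},\xi)$ be the distance to the edge for ${\bf y}$ on the free side, and zero elsewhere. If $D>0$, a nearest edge point has $k\le1/D$, so $\partial_\xi D=-w\ge-1/D$ for almost every $\xi$. Therefore $D^2+2\xi$ is nondecreasing. Since $D$ is locally bounded and 1-Lipschitz in ${\bf y}$, it converges locally uniformly as $\xi\to\xi_*$.

Suppose that the length of $\Gamma$ stays above some $L_0>0$. The same then holds for $\Gamma^+$, which is longer by $2\pi\ell$. We show that the flow can be continued. Steps 1--3 apply to either edge.

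\textit{Step 1: chord and arc.} We adapt Huisken's distance comparison~\cite{Huisken}. Let $L$ be the length of the edge. For two of its points, at distance $d$ and joined by an arc of length $l$, put $\psi=(L/\pi)\sin(\pi l/L)$. The ratio $d/\psi$ tends to 1 when the points merge. Let $q(\xi)$ be its minimum, and suppose that
\[
q<q_0:=\min\{1/2,\ \sqrt3\,\pi\ell/L(0)\}.
\]
Let the minimum be attained on the arc from ${\bf r}_1$ to ${\bf r}_2$, and put $\hat e=({\bf r}_2-{\bf r}_1)/d$. The first variation gives $\hat e\cdot\hat t_1=\hat e\cdot\hat t_2=q\cos(\pi l/L)$. Hence $|\hat e\cdot\hat n_1|=|\hat e\cdot\hat n_2|=:S\ge\sqrt3/2$.

If $\hat e\cdot\hat n_1>0$ or $\hat e\cdot\hat n_2<0$, Eq.~(\ref{disc}) gives $d\ge\sqrt3\,\ell$, which contradicts $q<q_0$. So $\hat e\cdot\hat n_1=-S$ and $\hat e\cdot\hat n_2=S$, and $\hat t_1+\hat t_2$ is a multiple of $\hat e$. Now extend the arc at unit rate at both ends. The second variation of $d-q\psi$ is nonnegative, which gives $-(k_1+k_2)S\ge-4\pi^2d/L^2$. Using $w\le k$,
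\[
\partial_\xi d=-(w_1+w_2)S\ge-\frac{4\pi^2d}{L_0^2}.
\]
Regard $\psi$ as a symmetric function of the two arc lengths $l$ and $L-l$. Its derivative in the second is $(\sin x-x\cos x)/\pi\ge0$, where $x=\pi l/L$. Neither arc grows, so $\partial_\xi\psi\le0$. The maximum principle now gives
\begin{equation}
q(\xi)\ge q_1:=\min\{q(0),q_0\}\,e^{-4\pi^2\xi_*/L_0^2}>0 .
\label{ca}
\end{equation}

\textit{Step 2: a fixed transverse vector field.} Tukia's theorem~\cite{Tukia} states that a bi-Lipschitz embedding of a circle in the plane extends to a bi-Lipschitz homeomorphism of the plane, with a constant depending only on the original one. Here $\psi$ is the chord length on a circle of circumference $L$, and $q_1\psi\le d\le\pi\psi/2$. So the edge is the image of that circle under a homeomorphism whose bi-Lipschitz constant $B\ge1$ is independent of $\xi$.

Put $\beta=B^{-2}$ and $h=\min\{L_0/2\pi,\beta\ell/32\}$. Take a point at radial distance $h/B$ from the circle, on the appropriate side, and map it forward. This gives, for each edge point ${\bf r}$, a point ${\bf y}$ with $|{\bf y}-{\bf r}|\le h$ and $D({\bf y},\xi)\ge\beta h$.

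Because $D$ converges, there is $\xi_0<\xi_*$ such that all points ${\bf y}$ obtained at times in $[\xi_0,\xi_*)$ satisfy $D\ge\beta h/2$ throughout that interval. Choose a finite $h$-net $\{{\bf y}_j\}$ among them. During this interval, every edge point is within $2h$ of some ${\bf y}_j$. Whenever $|{\bf r}-{\bf y}_j|\le3h$, Eq.~(\ref{disc}) applied to ${\bf y}_j+(\beta h/2)\hat n$ gives
\[
({\bf r}-{\bf y}_j)\cdot\hat n\ge\frac{\beta h}{2}-\frac{8h^2}{\ell}\ge\frac{\beta h}{4}=:2\delta .
\]
Let $\zeta\ge0$ be a smooth cutoff, equal to 1 on the disc of radius $2h$ and to 0 outside radius $3h$. The time-independent field ${\bf W}({\bf x})=\sum_j\zeta({\bf x}-{\bf y}_j)({\bf x}-{\bf y}_j)$ then satisfies ${\bf W}\cdot\hat n\ge2\delta$ on the edge for $\xi_0\le\xi<\xi_*$.

\textit{Step 3: curvature.} We use a version of Tso's quotient~\cite{Tso}, with $g={\bf W}\cdot\hat n-\delta\ge\delta$ in place of the support function. By Eq.~(\ref{evol}),
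\[
\partial_\xi g=w_s\,{\bf W}\cdot\hat t+O(|w|),\qquad
g_{ss}+k^2g=k_s\,{\bf W}\cdot\hat t-\delta k^2+O(1+|k|),
\]
with constants depending only on ${\bf W}$. Since $w_s=\Phi'k_s$, the derivatives of the curvature cancel:
\[
{\cal L}g=\delta k^2\Phi'+O\big(|w|+(1+|k|)\Phi'\big).
\]
By Eq.~(\ref{props}), for $w\ge1$ the error is $O(k^2\Phi'/w)$. So ${\cal L}g>0$ wherever $w$ exceeds some constant $w_0$. At a spatial maximum of $Q=w/g$ with $Q>w_0/\delta$, the equation ${\cal L}w=0$ gives $g\,\partial_\xi Q\le-Q\,{\cal L}g<0$. Thus $Q$ is bounded above. So is $w$, and by Eq.~(\ref{props}) so is $k$.

\textit{Step 4: continuation.} The upper bounds on $k$ and $k^+$ confine the curvature of $\Gamma$ to a compact subset of $(-1/\ell,\infty)$. The flow is then uniformly parabolic. The Krylov--Safonov and Schauder estimates~\cite{Lieberman} bound all derivatives, so $\Gamma_\xi$ has a smooth limit at $\xi_*$ with $1+\ell k>0$.

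The limiting band is immersed. A double point involving its interior would persist at slightly earlier times, which is impossible. A double point on one edge contradicts Eq.~(\ref{ca}), and the two edges are a distance $\ell$ apart. So the limit is regular and the flow continues, contrary to the definition of $\xi_*$.

Hence the length of $\Gamma$ tends to zero. The region inside $\Gamma^+$ is then within $o(1)$ of a disc of radius $\ell$, whose center converges because $D$ does. This proves Theorem 1. Integrating Eq.~(\ref{two}) gives $A\le2\pi\xi_*\le A+\ell P$.

\section{Averaging over many cycles}

We allow a small bias. Replace $H_t$ in Eq.~(\ref{model}) by $H_t+Cb(t)$, with $b$ periodic and piecewise continuous, and put $f=\langle b\rangle$. The quantities $z$, $m$ and $\langle\cdot\rangle$ still refer to $H_t$. For the asymmetric pulses of the main text, $f=\Delta H/2C$.

\begin{lemma}
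Let $G_\xi$, $0\le\xi\le\xi_1$, be a smooth family of domains with regular boundaries. Let $U$ be its outward velocity and $d({\bf x},\xi)$ its signed distance, positive outside. There is a constant $M$ such that the following holds for small $C$ and $\xi=\varepsilon t/\tau\le\xi_1$.

If $U\ge f-\Phi(k)$ and $\Omega_0\subset G_0$, then $\Omega_t\subset\{d\le z(t)+MC\}$.

If $U\le f-\Phi(k)$ and $\Omega_0\supset G_0$, then $\Omega_t\supset\{d\le z(t)-MC\}$.
\end{lemma}

\textit{Proof.} We use a periodic corrector, as in the perturbed test function method~\cite{Evans}. By regularity and compactness, $d$ is smooth on $\{-\eta\le d\le\ell+\eta\}$ for some $\eta>0$. Extend $k$ and $U$ to this set as constants along the normals. There $\partial_\xi d=-U$ and $\nabla^2d=k/(1+kd)$. Define $\chi(k,t)$ by $\chi(k,0)=0$ and
\[
\partial_t\chi=V'(H_t)\Big[b(t)-\frac{k}{1+z(t)k}\Big]-\frac m\tau\big[f-\Phi(k)\big].
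\]
The right side has zero mean over a period. So $\chi$ is periodic, and it is bounded together with its $k$-derivatives on the range of curvatures that occurs. In fixed units, set
\[
\varphi({\bf x},t)=d-z(t)-C\chi(k,t)-Ce^{\gamma\xi}.
\]
For small $C$, the curve $\varphi=0$ is a smooth normal graph over $\partial G_\xi$, and at $t=0$ it encloses $\overline G_0$. The constants below do not depend on $\gamma$, provided $C(1+\gamma)e^{\gamma\xi_1}$ is small.

The gradient of $k$ is orthogonal to $\nabla d$, so $|\nabla\varphi|=1+O(C^2)$. If $U\ge f-\Phi$, the outward velocity of the curve is
\[
\frac{-\partial_t\varphi}{|\nabla\varphi|}\ge
V(H_t)+CV'(H_t)\Big[b-\frac{k}{1+zk}\Big]+\frac{m\gamma}{\tau}C^2e^{\gamma\xi}-O(C^2).
\]
On the curve $d=z+O(Ce^{\gamma\xi})$, so its curvature is $\tilde k=k/(1+zk)+O(Ce^{\gamma\xi})$. The prescribed velocity is therefore
\[
V(H_t+Cb-C\tilde k)=V(H_t)+CV'(H_t)\Big[b-\frac{k}{1+zk}\Big]+O(C^2e^{\gamma\xi}).
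\]
Choose $\gamma$ large and then $C$ small. The curve moves strictly faster than prescribed, and (F2) gives the first inclusion. Reversing the sign of $Ce^{\gamma\xi}$ gives the second. $\square$

Applying both parts to the solution of Theorem 1 proves the $O(C)$ estimate of Theorem 2. It also gives $\liminf\varepsilon N_*\ge\xi_*$.

For the reverse inequality we compare with discs, which obey $\dot R=V(H_t-C/R)$ until they vanish. If $R\le\ell$ at the start of a cycle, then $R\le2\ell$ throughout it. Unless the disc vanishes, the cycle changes $R$ by at most
\[
\int_0^\tau V\Big(H_t-\frac{C}{2\ell}\Big)dt=-\frac{\varepsilon}{2\ell}+O(C^2)\le-\frac{\varepsilon}{4\ell}.
\]
So a disc of radius $r\le\ell$ disappears within a slow time $4\ell r+\varepsilon$. Given any such $r$, choose $\xi_1$ close enough to $\xi_*$. By Theorem 1 and the lemma, after $\lfloor\xi_1/\varepsilon\rfloor$ cycles the domain lies inside a disc of radius $r$ when $C$ is small. Hence $\limsup\varepsilon N_*\le\xi_*+4\ell r$, and $r\to0$ completes the proof of Theorem 2.

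\section{Area law and lifetime}

From $dA/d\xi=-\oint\Phi\,ds$ and $dP/d\xi=-\oint k\Phi\,ds$, the left side of Eq.~(\ref{area}) is $\oint(1+\bar zk)\Phi\,ds$. Now use
\[
\frac{1+\bar zk}{1+zk}=1-\frac{(z-\bar z)k}{1+\bar zk}+\frac{(z-\bar z)^2k^2}{(1+\bar zk)(1+zk)} .
\]
The middle term averages to zero and $\oint k\,ds=2\pi$. This proves Eq.~(\ref{area}).

To prove Eq.~(\ref{life}), fix the initial loop, which is regular for small $\ell$, and fix a small number $\eta>0$. We divide the evolution into three stages.

\textit{First stage.} At $\ell=0$, Eq.~(\ref{flow}) is curve-shortening flow, $U=-k$. Under it a smooth simple loop stays simple and shrinks to a point, and after rescaling it converges smoothly to a circle~\cite{GH,Grayson}. For a strictly convex loop with normal angle $\theta$, write $w=\Phi(k)$ and ${\cal E}=\int w_\theta^2\,d\theta$. At $\ell=0$ there is thus a time $\xi_1$ at which the loop is strictly convex and $4\sqrt{2\pi{\cal E}}<\eta k_{\min}$.

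As $\ell\to0$, $\Phi(k)\to k$ smoothly on compact sets. Smooth parabolic solutions depend continuously on the equation. So the same properties hold at $\xi_1$ for small $\ell$, and $k$ is bounded on $[0,\xi_1]$ uniformly in $\ell$. This stage contributes $O(\ell^2)$ to $\int J\,d\xi$.

\textit{Second stage.} We follow the energy method of Ref.~\cite{GH}. At fixed $\theta$, $\partial_\xi w=a(w_{\theta\theta}+w)$ with $a=k^2\Phi'$. Hence $k_{\min}$ does not decrease, and
\[
\frac12\frac{d{\cal E}}{d\xi}=-\int a\,w_{\theta\theta}^2\,d\theta+\int\frac{d(aw)}{dw}\,w_\theta^2\,d\theta .
\]
Suppose that $\ell k_{\max}\le\eta$ and $k_{\max}\le(1+\eta)k_{\min}$. Then $a=k_{\min}^2[1+O(\eta)]$ and $d(aw)/dw=3k_{\min}^2[1+O(\eta)]$.

The loop is closed, so $\int e^{i\theta}k^{-1}d\theta=0$. Integrating by parts gives $\int e^{i\theta}a^{-1}w_\theta\,d\theta=0$. Thus the first Fourier modes of $w_\theta$ are $O(\eta\sqrt{\cal E})$, and its mean is zero. Parseval's identity gives $\int w_{\theta\theta}^2\,d\theta\ge[4-O(\eta^2)]{\cal E}$. Therefore $d{\cal E}/d\xi\le0$ if $\eta$ is small enough. It follows that
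\[
k_{\max}-k_{\min}\le2\sqrt{2\pi{\cal E}(\xi_1)}<\eta\,k_{\min}/2 .
\]
By continuity, the assumption on $k_{\max}/k_{\min}$ persists until the first time $\xi_2$ at which $\ell k_{\max}=\eta$.

Put $R=P/2\pi$, which is the mean of $1/k$ over $\theta$. The oscillation of $k$ is bounded uniformly in $\ell$, so $kR=1+O(R)$; also $kR=1+O(\eta)$. With $\Sigma^2=\langle(z-\bar z)^2\rangle\le\ell^2$, we get
\[
\frac{dR}{d\xi}=-\frac{1+O(R+\ell/R)}{R},\qquad
J=\frac{2\pi\Sigma^2}{R^2}\big[1+O(R+\ell/R)\big].
\]
During this stage $R$ falls from order 1 to order $\ell$. Hence $\int_{\xi_1}^{\xi_2}J\,d\xi=2\pi\Sigma^2\ln(1/\ell)+O(\ell^2)$.

\textit{Last stage.} At $\xi_2$ we have $A+\ell P=O(\ell^2)$, so $\xi_*-\xi_2=O(\ell^2)$ by Eq.~(\ref{two}). Integrating Eq.~(\ref{area}) over $[0,\xi_2]$ now gives Eq.~(\ref{life}).

\section{Rough initial walls}

\textit{Polar graphs.} A smooth loop with ${\bf r}\cdot\hat n>0$ and $1+\ell k>0$ that winds once around the origin is regular. Indeed, its parallel curves ${\bf r}_z={\bf r}+z\hat n$ satisfy
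\[
{\bf r}_z\times\partial_s{\bf r}_z=(1+zk)({\bf r}\cdot\hat n+z)>0 .
\]
They are therefore polar graphs, and their radius in each direction increases strictly with $z$.

The closing $K$ is monotone under inclusion. For a dilation by $\lambda\ge1$ about any center, $K(\lambda E)\subset\lambda K(E)$, because an open disc of radius $\lambda\ell$ is a union of open discs of radius $\ell$. In particular, $K(E)$ is star-shaped about every point about which $E$ is.

\textit{Construction of $G$.} Let $K^\circ\subset K(\Omega_0)$ be the open set of points ${\bf x}$ such that every closed disc of radius $\ell$ containing ${\bf x}$ meets $\Omega_0$. Choose a domain $E$ bounded by a smooth polar graph, with $\overline E\subset\Omega_0\subset\sqrt\lambda\,E$. A closed disc that misses $\Omega_0$ can be shifted slightly and still miss $E$. So the compact set $K(E)$ lies in $K^\circ$.

The set $E$ is star-shaped about every point of some disc $|{\bf y}|\le\delta$. The same holds for $K(E)$, whose boundary is therefore a Lipschitz polar graph $\rho_K$. Each boundary point ${\bf x}$ lies on the rim of an open disc of radius $\ell$ that misses $K(E)$, obtained as a limit of the discs in the definition. Write its center as ${\bf x}+\ell\hat n$. The segments from ${\bf x}$ to $|{\bf y}|\le\delta$ lie in $K(E)$, so ${\bf x}\cdot\hat n\ge\delta$. Near ${\bf x}$ the rim is thus a polar graph $\rho_{\bf x}\ge\rho_K$, with angular range and slope bound independent of ${\bf x}$.

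Take boundary points ${\bf x}_i$ at equally spaced angles, and use $\min(\rho_{{\bf x}_i},\rho_{{\bf x}_{i+1}})$ between consecutive ones. These graphs converge uniformly to $\rho_K$ as the spacing decreases. Each consists of finitely many arcs with $k=-1/\ell$, joined at convex corners. A slight dilation makes $k>-1/\ell$ on the arcs. Rounding the convex corners in small neighborhoods preserves this strict inequality and ${\bf r}\cdot\hat n>0$. We obtain a domain $G$ with regular boundary such that $\overline G\subset K^\circ$ and $K(E)\subset\sqrt\lambda\,G$. Then
\[
G\subset K(\Omega_0)\subset K(\sqrt\lambda\,E)\subset\sqrt\lambda\,K(E)\subset\lambda G .
\]

\textit{Proof of Theorem 4(a).} For $C=0$, one cycle gives
\[
u({\bf x},\tau)=\min_{|{\bf y}|\le\ell}\ \max_{|{\bf y}'|\le\ell}u_0({\bf x}+{\bf y}+{\bf y}'),
\]
which is positive exactly on $K^\circ$. By (F3), $u(\cdot,\tau)>0$ on $\overline G$ for small $C$. Lemma 1, started at $t=\tau$, then bounds the domain from inside by $G_\xi$, up to $O(C)$.

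For the outer bound we compare with a dilation, as is customary for star-shaped curvature flows~\cite{Soner}. Although Eq.~(\ref{flow}) is not scale invariant, the discrepancy has a fixed sign. The family $\lambda G_{\xi/\lambda^2}$ is regular. In terms of its own curvature, its velocity is
\[
-\Big\langle\frac{k}{1+\lambda zk}\Big\rangle\ge-\Phi(k),
\]
because $k/(1+zk)$ is nonincreasing in $z$ for either sign of $k$. It initially contains $\Omega_0$, so Lemma 1 applies. The small-disc argument of Sec.~III covers its last instants. This proves the statement about $\varepsilon N_*$. It also gives $G_\xi\subset\Omega_{N\tau}\subset\lambda G_{\xi/\lambda^2}$, up to sets whose area vanishes with $C$.

Let $A(\xi)$ be the area of $G_\xi$, and put $\xi'=\xi/\lambda^2$. By Eq.~(\ref{two}), $A+2\pi\xi$ is nondecreasing. For $\xi'\le\xi_*(G)$ this gives
\[
\lambda^2A(\xi')-A(\xi)\le(\lambda^2-1)\,[A(\xi')+2\pi\xi']\le2\pi(\lambda^2-1)\,\xi_*(G).
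\]
For larger $\xi'$ both sets are empty, so Eq.~(\ref{rough}) follows. Since $G\subset K(\Omega_0)$, Eq.~(\ref{two}) bounds $\xi_*(G)$ uniformly in $\lambda$. Letting $\lambda\to1$ shows that $\Omega_{N\tau}$ and $\varepsilon N_*$ satisfy the Cauchy criterion as $C\to0$, with the stated limits.

\textit{Proof of Theorem 4(b).} Define
\[
u^-({\bf x},t)=\min_{|{\bf y}|\le z(t)}u({\bf x}+{\bf y},t),\qquad
u^+({\bf x},t)=\max_{|{\bf y}|\le\ell-z(t)}u({\bf x}+{\bf y},t).
\]
We claim that $u^-$ is a supersolution, and $u^+$ a subsolution, for the law
\begin{equation}
v=V(H_t-Ck)-V(H_t).
\label{aux}
\end{equation}
Let a smooth function $\phi$ touch $u^-$ from below at $({\bf x}_0,t_0)$, with minimizer ${\bf y}=z(t_0){\bf e}$ and $|{\bf e}|\le1$. On the disc of radius $z(t_0)$ about ${\bf x}_0+{\bf y}$, the function $\phi(\cdot,t_0)$ is largest at ${\bf x}_0$. Hence ${\bf e}\cdot\nabla\phi=-|\nabla\phi|$. If $z(t_0)=0$, we choose ${\bf e}$ with this property.

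The function $\phi({\bf x}-z(t){\bf e},t)$ touches $u$ from below at $({\bf x}_0+{\bf y},t_0)$. Its time derivative there is $\partial_t\phi+V(H_{t_0})|\nabla\phi|$, and its spatial derivatives are those of $\phi$. The supersolution inequality for $u$ is then the required one for $u^-$. For $u^+$ the same argument applies, with radius $\ell-z$ and ${\bf e}\cdot\nabla\phi=|\nabla\phi|$.

The proof of Lemma 1 applies to Eq.~(\ref{aux}) with $z\equiv0$, $b=0$ and $\Phi(k)=k$. Smooth solutions of curve-shortening flow therefore bound $\{u^->0\}$ from inside and $\{u^+\ge0\}$ from outside, up to $O(C)$. Such solutions lose area at rate $2\pi$ and exist until the area vanishes~\cite{GH,Grayson}.

The domain $\Omega_0$ is exhausted by smooth Jordan domains, and $u^-=u$ at the end of each cycle. This gives $\liminf2\pi\varepsilon N_*\ge A$.

Initially $\{u^+\ge0\}$ is the closed $\ell$-neighborhood of $\Omega_0$. It is contained in smooth Jordan domains with area arbitrarily close to $A^+$. If the domain survives $N$ cycles, then $\{u^+(\cdot,N\tau)\ge0\}$ contains a disc of radius $\ell$. For small $C$ this is impossible once the enclosing solution has area below $\pi\ell^2$. Hence $\limsup2\pi\varepsilon N_*\le A^+-\pi\ell^2$. $\square$

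\begin{thebibliography}{99}
\bibitem{Lemerle} S. Lemerle \textit{et al.}, Phys. Rev. Lett. \textbf{80}, 849 (1998).
\bibitem{Chauve} P. Chauve, T. Giamarchi, and P. Le Doussal, Phys. Rev. B \textbf{62}, 6241 (2000).
\bibitem{Jeudy} V. Jeudy \textit{et al.}, Phys. Rev. Lett. \textbf{117}, 057201 (2016).
\bibitem{Dom19} P. Domenichini \textit{et al.}, Phys. Rev. B \textbf{99}, 214401 (2019).
\bibitem{Caballero} N. Caballero, J. Stat. Mech. (2021) 103207.
\bibitem{Dom21} P. Domenichini, F. Paris, M. G. Capeluto, M. Granada, J.-M. George, G. Pasquini, and A. B. Kolton, Phys. Rev. B \textbf{103}, L220409 (2021); arXiv:2012.09377.
\bibitem{DSK} P. Domenichini, G. Salazar, and A. B. Kolton, \textit{Geometric flow of planar domain-wall loops}, arXiv:2509.24883.
\bibitem{SA} J. Savolainen and M. Alava, \textit{Velocity of interfaces with short and long ranged elasticity under sinusoidal creep}, arXiv:2210.02865, Sec.~2.2.
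\bibitem{DLN} N. Dirr, S. Luckhaus, and M. Novaga, Calc. Var. Partial Differential Equations \textbf{13}, 405 (2001).
\bibitem{Berman} R. J. Berman, Numer. Math. \textbf{145}, 771 (2020).
\bibitem{GH} M. Gage and R. S. Hamilton, J. Differential Geom. \textbf{23}, 69 (1986).
\bibitem{Grayson} M. A. Grayson, J. Differential Geom. \textbf{26}, 285 (1987).
\bibitem{Power} \textit{A Grayson theorem for signed power curvature flow}, arXiv:2612.30329; \textit{Finite-time convexification of embedded plane curves moving by signed powers of curvature}, arXiv:2612.27916.
\bibitem{CGG} Y.-G. Chen, Y. Giga, and S. Goto, J. Differential Geom. \textbf{33}, 749 (1991).
\bibitem{Giga} Y. Giga, \textit{Surface Evolution Equations: A Level Set Approach} (Birkh\"auser, Basel, 2006).
\bibitem{Huisken} G. Huisken, Asian J. Math. \textbf{2}, 127 (1998).
\bibitem{Tukia} P. Tukia, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5}, 49 (1980), Theorem A.
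\bibitem{Tso} K. Tso, Comm. Pure Appl. Math. \textbf{38}, 867 (1985).
\bibitem{Lieberman} G. M. Lieberman, \textit{Second Order Parabolic Differential Equations} (World Scientific, Singapore, 1996).
\bibitem{Evans} L. C. Evans, Proc. Roy. Soc. Edinburgh A \textbf{111}, 359 (1989).
\bibitem{Soner} H. M. Soner, J. Differential Equations \textbf{101}, 313 (1993).
\end{thebibliography}

\end{document}
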